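\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The full range of a generalized modular relation]{The full range of a generalized modular relation with theta structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit and Kumar proved a modular relation $F(z,w,\a)=F(z,iw,\b)$, $\a\b=1$, for $-1<\Re z<1$ and $\a>0$. It involves a generalized Hurwitz zeta function $\zeta_w(s,a)$, which they continued to $\Re s>-1$. We continue $\zeta_w(s,a)$ to all $s\ne1$, obtain its Hurwitz formula, and prove the modular relation for all complex $z$ and $w$ and all $\a\in\C\setminus(-\infty,0]$. The evaluation of the associated integral of the Riemann $\Xi$-function is extended as well. The range is best possible: for every $w$, the negative real axis is a natural boundary of $F$ unless $z$ is a negative integer. We find the exact exponential growth of $F$ at each point of this boundary. As a consequence, the three-term relation that holds for $w=0$ does not survive for $w\neq0$, even if $w$ is rescaled like the variable of a Jacobi form. Nevertheless, up to elementary terms, $F$ is a contour integral of a function that does satisfy such a relation.
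\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On page 220 of his Lost Notebook \cite{lnb}, Ramanujan asserts that
\begin{equation*}
\sqrt{\a}\left\{\frac{\gamma-\log(2\pi\a)}{2\a}+\sum_{m=1}^\infty\left(\frac{\G'(m\a)}{\G(m\a)}+\frac1{2m\a}-\log(m\a)\right)\right\}
\end{equation*}
is unchanged when $\a$ is replaced by $1/\a$. He also expresses it as an integral of the Riemann $\Xi$-function, where $\Xi(t)=\xi(\frac12+it)$ and $\xi(s)=\frac12s(s-1)\pi^{-s/2}\G(s/2)\zeta(s)$. A proof may be found in \cite{bd}. Dixit \cite{dixit} added a variable $z$ by passing from the digamma function to the Hurwitz zeta function $\zeta(z+1,x)$.

Dixit and Kumar \cite{dk} then added a variable $w$, which must be replaced by $iw$ when $\a$ is inverted, just as in the general theta transformation formula. To this end they defined, for $\Re s>1$ and $a>0$,
\begin{equation}\label{defzeta}
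\zeta_w(s,a+1):=\frac{4}{w^2\sqrt\pi\,\G\left(\frac{s+1}2\right)}\sum_{n=1}^\infty\int_0^\infty\!\!\int_0^\infty\frac{(uv)^{s-1}e^{-u^2-v^2}\sin(wv)\sinh(wu)}{(n^2u^2+a^2v^2)^{s/2}}\,du\,dv,
\end{equation}
which tends to $\zeta(s,a+1)$ as $w\to0$, and they continued this function to $\Re s>-1$ \cite[Theorem 1.1.3]{dk}.

Throughout the paper, $\C':=\C\setminus(-\infty,0]$, powers have their principal values, and
\[
s=z+1,\qquad \a\b=1 .
\]
We put
\begin{equation}\label{defM}
P_w(t):={}_1F_1\left(\frac{1+t}2;\frac32;\frac{w^2}4\right),\qquad M(t)=M_{s,w}(t):=P_w(t)P_{iw}(s-t),
\end{equation}
and $A_w(z):=P_{iw}(0)P_w(z+1)$. The main result of Dixit and Kumar \cite[Theorems 1.1.5, 1.1.6]{dk} concerns
\begin{align}\label{oldF}
F(z,w,\a):=\a^{\frac{z+1}2}\bigg\{\sum_{m=1}^\infty\bigg(\zeta_w(z+1,m\a+1)&+\frac{A_w(z)}{2(m\a)^{z+1}}-\frac{A_{iw}(-z)}{z(m\a)^{z}}\bigg)\nonumber\\
&-\frac{\zeta(z+1)A_w(z)}{2\a^{z+1}}-\frac{\zeta(z)A_w(-z)}{\a z}\bigg\}.
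\end{align}
It states that for $-1<\Re z<1$ and $\a>0$ one has $F(z,w,\a)=F(z,iw,\b)$, and that both sides equal the integral $I(z,w,\a)$ in \eqref{defI} below. The same restrictions appear in their later paper \cite{dk2}. Among the problems in \cite[Section 10]{dk} are the continuation of $\zeta_w$ to all $s\ne1$ and the analogue of Hurwitz's formula. They also expressed the hope that \eqref{oldF} would lead to a Jacobi form.

Our purpose is to find the exact range of their relation, and to decide whether it extends to a three-term law of Jacobi type. We begin with $\zeta_w$. Let
\begin{equation}\label{defmu}
\mu_k=\mu_k(s,w):=\frac1{k!}\sum_{j=0}^k(-1)^j\binom kjM_{s,w}(-j).
\end{equation}
The Bernoulli polynomials are denoted by $B_j(x)$, and $B_j=B_j(0)$, so that $B_1=-\frac12$.

\begin{theorem}\label{cont}
The function \eqref{defzeta} continues to a holomorphic function of $(s,w,a)$ for $s\neq1$, $w\in\C$ and $a\in\C\setminus(-\infty,-1]$. In this domain,
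\begin{equation}\label{series}
\zeta_w(s,a+1)=\sum_{k=0}^\infty\mu_k\,(s)_k\,a^k\,\zeta(s+k,a+1),
\end{equation}
where $(s)_k\zeta(s+k,a+1)$ is defined by continuity at $s=1-k$. At $s=1$ there is at most a simple pole, with residue $M_{1,w}(0)$. For integers $n\ge0$,
\begin{equation}\label{values}
\zeta_w(-n,a+1)=-\frac1{n+1}\sum_{k=0}^{n+1}\binom{n+1}kB_{n+1-k}(1)\,M_{-n,w}(-k)\,a^k .
\end{equation}
\end{theorem}

From now on $\zeta_w$ denotes this continuation. In Hurwitz's formula the exponential function has to be replaced by
\[
\mathcal E_{s,w}(x):=\sum_{k=0}^\infty M_{s,w}(-k)\frac{x^k}{k!},
\]
and the series are summed in the sense of Abel.

\begin{theorem}\label{hurwitz}
Let $w\in\C$, $s\in\C\setminus\{1,2,3,\dots\}$ and $0<a<1$. Then
\[
\zeta_w(s,a+1)+\frac{A_w(s-1)}{a^{s}}=\frac{\G(1-s)}{(2\pi)^{1-s}}\sum_\pm e^{\pm\frac{\pi i(s-1)}2}\lim_{\delta\to0^+}\sum_{n=1}^\infty\frac{\mathcal E_{s,w}\left(\pm2\pi inae^{\pm i\delta}\right)}{n^{1-s}},
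\]
where the series converge absolutely for $0<\delta<\pi$.
\end{theorem}

To extend \eqref{oldF}, define for $j\ge0$
\begin{align*}
c_j(z,w)&:=\frac{B_j}{j!}\frac{\G(z+j)}{\G(z+1)}M_{s,w}(z+j),&
\rho_j(z,w,\a)&:=c_j(z,w)\zeta(z+j)\a^{\frac{1-z}2-j},
\end{align*}
and write $S_j:=\rho_j(z,w,\a)+\rho_j(z,iw,\b)$. For an integer $N\geq1$ and $\Re z>-N$, let
\begin{align}
\varphi_{w,N}(z,x)&:=\zeta_w(z+1,x+1)-\sum_{j=0}^Nc_j(z,w)x^{-z-j},\nonumber\\
F(z,w,\a)&:=\a^{\frac{z+1}2}\sum_{m=1}^\infty\varphi_{w,N}(z,m\a)+\sum_{j=1}^N\rho_j(z,w,\a)-\rho_0(z,iw,\b).\label{defF}
\end{align}
For $N=1$ this is \eqref{oldF}, by \eqref{special} below.

\begin{theorem}\label{main}
The series in \eqref{defF} converges absolutely for $\a\in\C'$, and $F$ does not depend on $N$. The function $F$ is holomorphic on $(\C\setminus\{1\})\times\C\times\C'$. At $z=1$ it has at most a simple pole, with residue $-A_w(-1)$; we let $F(1,w,\a)$ denote the constant term of the Laurent expansion. Then, for all $z,w\in\C$ and all $\a\in\C'$,
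\begin{equation}\label{modrel}
F(z,w,\a)=F(z,iw,\b).
\end{equation}
\end{theorem}

The integral involving the $\Xi$-function is
\begin{align}\label{defI}
I(z,w,\a):=\frac{2^{z-1}\pi^{\frac{z-3}2}}{\G(z+1)}\int_0^\infty&\G\left(\frac{z-1+i\tau}4\right)\G\left(\frac{z-1-i\tau}4\right)\Xi\left(\frac{\tau+iz}2\right)\Xi\left(\frac{\tau-iz}2\right)\nonumber\\
&\times\frac{M\left(\frac{s+i\tau}2\right)\a^{-i\tau/2}+M\left(\frac{s-i\tau}2\right)\a^{i\tau/2}}{(z+1)^2+\tau^2}\,d\tau .
\end{align}
By Kummer's formula, the numerator of the last fraction is the function $\Delta_2(\a,\frac z2,w,\frac{1+i\tau}2)$ of \cite{dk}. We exclude the lines on which the path of integration meets a pole of a gamma factor or a zero of the denominator.

\begin{theorem}\label{xi}
Let $w\in\C$, $\a\in\C'$ and $\Re z\notin\{1,-1,-3,-7,-11,\dots\}$. Then \eqref{defI} converges absolutely, and
\[
F(z,w,\a)-I(z,w,\a)=\begin{cases}-S_0,&\text{if }\Re z>1,\\[1mm] \displaystyle\sum_{1\le j<(1-\Re z)/2}S_j,&\text{if }\Re z<1.\end{cases}
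\]
\end{theorem}

The next theorem, which is the hardest in the paper, shows that the range of $\a$ in Theorem \ref{main} cannot be enlarged.

\begin{theorem}\label{boundary}
Let $z,w\in\C$.

\textup{(i)} If $z\notin\{-1,-2,\dots\}$, then $F(z,w,\cdot)$ cannot be continued analytically across any point $x<0$, either from above or from below. Moreover, for every $x<0$,
\begin{equation}\label{growth}
\limsup_{\a\to x,\ \pm\Im\a>0}|\Im\a|\,\log^+|F(z,w,\a)|=\frac{|x|}4\,(\Re w\mp\Im w)^2 .
\end{equation}

\textup{(ii)} For integers $n\ge0$,
\[
F(-n-1,w,\a)=(-1)^nn!\sum_{j=1}^{n+1}\frac{B_jB_{n+2-j}}{j!\,(n+2-j)!}M_{-n,w}(j-n-1)\,\a^{\frac n2+1-j}.
\]
\end{theorem}

Finally we consider the rest of the modular group. For $w=0$, the function $\a^{-s/2}F$ differs by elementary terms from a solution $\psi_s$ of the three-term relation
\begin{equation}\label{three}
\psi_s(\a)=\psi_s(\a+1)+(\a+1)^{-s}\psi_s\left(\frac\a{\a+1}\right).
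\end{equation}
Call a meromorphic function on $\C'$ \emph{admissible} if it continues analytically, from above and from below, across all but countably many points of the negative axis. Examples are rational functions, their exponentials, $\log\a$ and $(\a+1)^{-s}$.

\begin{theorem}\label{nogo}
Let $z\notin\{-1,-2,\dots\}$.

\textup{(i)} Let $\gamma_1,\dots,\gamma_r\in\mathrm{SL}_2(\Z)$ be distinct matrices with non-negative entries, let $w_1,\dots,w_r\in\C$, and let $R_1,\dots,R_r$ be admissible. If $\sum_jR_j(\a)F(z,w_j,\gamma_j\a)$ is admissible, then $R_j=0$ whenever $w_j\ne0$.

\textup{(ii)} There is no identity of formal power series in $w^2$ of the form
\[
F(z,w,\a)=R_1F(z,w_1,\a+1)+R_2F\left(z,w_2,\frac\a{\a+1}\right)+R_3,
\]
where $R_1,R_2,R_3,w_1^2,w_2^2$ are power series in $w^2$ whose coefficients are admissible functions of $\a$, and $w_1^2,w_2^2$ have no constant term.
\end{theorem}

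Part (ii) allows $w$ to be rescaled by functions of $\a$, as happens for a Jacobi form. There is, however, a function with such a law behind $F$. For $\Re s>2$, $\a\in\C'$ and $X\in\C$, let
\begin{equation}\label{defPsi}
\Psi_s(\a,X):=\sideset{}{^*}\sum_{m,n\ge0}\frac1{(m\a+n)^s}\exp\left(\frac{mX}{m\a+n}\right).
\end{equation}
The star means that $(0,0)$ is omitted and that the other terms with $mn=0$ are halved.

\begin{theorem}\label{jacobi}
The function $\Psi_s$ continues analytically to $s\notin\{2,0,-1,-2,\dots\}$, and
\begin{align}
\Psi_s(\a,X)&=\Psi_s(\a+1,X)+\frac{e^{X/(\a+1)}}{(\a+1)^{s}}\,\Psi_s\left(\frac\a{\a+1},\frac X{(\a+1)^2}\right)
=\frac{e^{X/\a}}{\a^{s}}\,\Psi_s\left(\frac1\a,-\frac X{\a^2}\right).\label{jaclaw}
\end{align}
The series $\mathcal B(X):=\sum_{k\ge0}k!\,(s)_k\,\mu_kX^{-k-1}$ converges for large $|X|$. For such $s$ and for large $r$,
\begin{equation}\label{average}
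F(z,w,\a)=\frac{\a^{s/2}}{2\pi i}\oint_{|X|=r}\mathcal B(X)\Psi_s(\a,\a X)\,dX-S_0+S_1 .
\end{equation}
\end{theorem}

\section{Motivation and earlier work}

For $w=0$, much of the above is classical. The function $\psi_s(\a):=\Psi_s(\a,0)$ is the period function denoted by $\psi^+_{s/2}$ by Lewis and Zagier \cite{lz}. They continued it in $s$, proved \eqref{three}, and related it to the series
\begin{equation}\label{defg}
g(\a):=\sum_{n=1}^\infty\sigma_z(n)e^{2\pi in\a},\qquad \sigma_z(n)=\sum_{d\mid n}d^z,\quad \Im\a>0.
\end{equation}
Bettin and Conrey \cite{bc} studied the period function of $g$ on $\C'$ by means of Mellin--Barnes integrals. Choie and Kumar \cite{ck} connected both works with Ramanujan's formula and with \cite{dixit}. The passage from $\psi_s$ to $\Psi_s$ is the lifting of Cohen \cite{cohen} and Kuznetsov \cite{kuz}, and \eqref{jaclaw} is an instance of its known equivariance. What is new in Theorem \ref{jacobi} is \eqref{average}.

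For $w\neq0$, we know of no result beyond the ranges in \cite{dk,dk2}. Our starting point is the identity
\begin{equation}\label{key}
\zeta_w(s,a+1)=M_{s,w}\left(-a\frac{d}{da}\right)\zeta(s,a+1).
\end{equation}
Since $M$ grows at most like $e^{C\sqrt{|t|}}$, this differential operator of infinite order acts locally on holomorphic functions. Theorems \ref{cont}--\ref{xi} follow from this fact and the corresponding Mellin--Barnes integrals. Their proofs do not use the results of \cite{dk}.

Theorem \ref{boundary} needs more, because such an operator can destroy a natural boundary. For instance, $\prod_{n\ge1}(1+n^{-4}d^2/du^2)$ annihilates $\sum_{n\geq1} e^{in^2u}$; see \cite{bs} for the link with gap theorems. We localize in frequency with Gaussians, as in the Fourier--Bros--Iagolnitzer transform, and divide by $M$ away from its zeros. The remaining frequencies are too few to account for the size of $g$ near a rational point.

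\section{Preliminaries}

Kummer's formula reads $P_w(t)=e^{w^2/4}P_{iw}(1-t)$. Together with \eqref{defM}, it gives
\begin{equation}\label{special}
M_{s,w}(s-t)=M_{s,iw}(t),\quad M(s)=A_w(z),\quad M(z)=A_{iw}(-z),\quad M(1)=A_w(-z).
\end{equation}
Since $P_w(-1)=1$, the function $M$ is not identically zero. The poles of $\G(t)\zeta(t)$ are simple, and
\begin{equation}\label{res}
\operatorname*{Res}_{t=1-j}\G(t)\zeta(t)=\frac{B_j}{j!}\qquad(j\ge0).
\end{equation}
We use the Lipschitz summation formula \cite{kr},
\begin{equation}\label{lip}
\sum_{n\in\Z}(a+n)^{-s}=\frac{(-2\pi i)^s}{\G(s)}\sum_{n=1}^\infty n^{s-1}e^{2\pi ina}\qquad(\Re s>1,\ \Im a>0),
\end{equation}
the non-vanishing of $\zeta(s)$ for $\Re s\ge1$, and the bound \cite[Theorem 7.5]{titch}
\begin{equation}\label{fourth}
\int_1^T|\zeta(\sigma+i\tau)|^4\,d\tau\ll_\sigma T\qquad(\sigma>\tfrac12).
\end{equation}
We write $\int_{(c)}$ for $\int_{c-i\infty}^{c+i\infty}$. All shifts of such lines are justified by Stirling's formula, the polynomial growth of $\zeta$ in vertical strips, and \eqref{order} below.

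\begin{lemma}\label{size}
There is a constant $C$, locally uniform in $(s,w)$, such that
\begin{equation}\label{order}
|M(t)|\le Ce^{C\sqrt{|t|}}\qquad(t\in\C).
\end{equation}
If $w\ne0$, then $M$ is not a polynomial. Let $c$ be real and $\kappa_0:=\frac14(\Re w+\Im w)^2$. As $\tau\to+\infty$,
\begin{equation}\label{vertical}
\log|M(c-i\tau)|\le2\sqrt{\kappa_0\tau}+O(1),\qquad\text{and}\quad\log|M(c-i\tau)|\sim2\sqrt{\kappa_0\tau}\ \text{ if }\kappa_0>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\frac w2\sqrt{2t-1}$ and $Y(x)=xe^{-w^2x^2/8}P_{wx}(t)$ for $0\le x\le1$. Kummer's differential equation gives $Y''=(\lambda^2+w^4x^2/16)Y$, with $Y(0)=0$ and $Y'(0)=1$. Hence
\[
Y(x)=\frac{\sinh\lambda x}\lambda+\frac{w^4}{16}\int_0^x\frac{\sinh\lambda(x-y)}\lambda\,y^2Y(y)\,dy .
\]
As $|\lambda^{-1}\sinh\lambda x|\le e^{|\lambda|x}$, Gronwall's inequality gives $|Y(1)|\le e^{|\lambda|+|w|^4/16}$. This proves \eqref{order}.

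For $|\lambda|\ge1$, the same inequality gives $Y(x)\ll_w e^{|\Re\lambda|x}/|\lambda|$. Inserting this in the integral, we get
\[
e^{-w^2/8}P_w(t)=\frac{\sinh\lambda}\lambda+O_w\left(\frac{e^{|\Re\lambda|}}{|\lambda|^2}\right).
\]
Now $M(t)=e^{-w^2/4}P_w(t)P_w(t-z)$. If $w\neq0$, then $M$ grows faster than any power along the ray $w^2t>0$. For $t=c-i\tau$, both factors have $|\Re\lambda|=\frac12|\Re w+\Im w|\sqrt\tau+o(1)$, and \eqref{vertical} follows. For $w=0$ we have $M=1$.
\end{proof}

We now give a meaning to \eqref{key}. Write $M(t)=\sum_n m_nt^n$. Cauchy's inequality on $|t|=n^2$ gives $n!\,|m_n|\le Ce^{Cn}/n!$. Therefore $\widehat M(v):=\sum_n(-1)^nn!\,m_nv^{-n-1}$ converges for all $v\ne0$, and $|v\widehat M(v)|\le C\exp(e^C/|v|)$. For $f$ holomorphic near $a$, and small $\varepsilon>0$, define
\begin{equation}\label{defD}
\D f(a)=\D_{s,w}f(a):=\frac1{2\pi i}\oint_{|v|=\varepsilon}\widehat M(v)f(ae^v)\,dv .
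\end{equation}

\begin{lemma}\label{op}
For every open $U\subset\C$, the operator $\D$ maps the holomorphic functions on $U$ to themselves. It preserves locally uniform convergence and commutes with the substitutions $a\mapsto ra$, $r\in\C\setminus\{0\}$. If $f$ depends holomorphically on $(s,w)$, so does $\D_{s,w}f$. Furthermore,
\begin{equation}\label{opfacts}
\D a^{-t}=M(t)a^{-t},\qquad \D f(a)=\sum_{k=0}^\infty\mu_k(-a)^kf^{(k)}(a),\qquad|\mu_k|\le\frac{C_1^{k+1}}{k!^2},
\end{equation}
where $C_1$ is locally uniform in $(s,w)$. In particular, $M(t)=\sum_k\mu_k(t)_k$.
\end{lemma}

\begin{proof}
The first assertions are clear from \eqref{defD}, since one $\varepsilon$ serves for all $a$ in a compact subset of $U$. The residue of $\widehat M(v)e^{-tv}$ at $0$ is $M(t)$, which gives the first formula. It also shows that
\[
\mu_k=\frac{(-1)^k}{k!}\frac1{2\pi i}\oint\widehat M(v)(e^v-1)^k\,dv .
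\]
The second formula follows on inserting $f(ae^v)=\sum_kf^{(k)}(a)a^k(e^v-1)^k/k!$ in \eqref{defD}. For the bound on $\mu_k$, $k\geq1$, integrate over $|v|=1/k$, where $|e^v-1|\le2/k$, and use $k^k\ge k!$.
\end{proof}

\section{Theory of the generalized Hurwitz zeta function}

\subsection{Analytic continuation: Proof of Theorem \ref{cont}}
Let $\Re s>1$, $a>0$ and $0<c<\Re s-1$. In \eqref{defzeta}, insert the beta integral
\[
(n^2u^2+a^2v^2)^{-s/2}=\frac1{2\pi i}\int_{(c)}\frac{\G\left(\frac t2\right)\G\left(\frac{s-t}2\right)}{2\G\left(\frac s2\right)}(av)^{-t}(nu)^{t-s}\,dt .
\]
The resulting sum and integrals converge absolutely. Termwise integration of the series for $\sinh$ and $\sin$ gives
\begin{align*}
\int_0^\infty u^{t-1}e^{-u^2}\sinh(wu)\,du&=\frac w2\,\G\left(\frac{t+1}2\right)P_w(t),\\
\int_0^\infty v^{s-t-1}e^{-v^2}\sin(wv)\,dv&=\frac w2\,\G\left(\frac{s-t+1}2\right)P_{iw}(s-t).
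\end{align*}
Applying the duplication formula three times, we obtain
\begin{equation}\label{mb}
\zeta_w(s,a+1)=\frac1{2\pi i}\int_{(c)}\frac{\G(t)\G(s-t)}{\G(s)}\zeta(s-t)M(t)a^{-t}\,dt .
\end{equation}
The integral converges locally uniformly for $a\in\C'$. With $M$ replaced by $1$, it equals $\zeta(s,a+1)$, again by the beta integral. Applying $\D$ under the integral sign, we conclude that
\begin{equation}\label{key2}
\zeta_w(s,a+1)=\D_{s,w}\,\zeta(s,a+1),
\end{equation}
where $\D_{s,w}$ acts on the variable $a$.

The function $(s-1)\zeta(s,a+1)$ is holomorphic for $s\in\C$ and $a\notin(-\infty,-1]$, and equals $1$ at $s=1$. So Lemma \ref{op} gives the continuation, and the residue is $\D_{1,w}1=M_{1,w}(0)$. Formula \eqref{series} follows from \eqref{opfacts}, because $\partial_a^k\zeta(s,a+1)=(-1)^k(s)_k\zeta(s+k,a+1)$. Formula \eqref{values} follows from $\zeta(-n,a+1)=-B_{n+1}(a+1)/(n+1)$ and $\D a^k=M(-k)a^k$. \qed

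\begin{remark}
The residue equals $\pi w^{-2}e^{-w^2/4}\operatorname{erfi}^2(w/2)$, as in \cite{dk}. Thus $\zeta_w(s,a+1)$ is entire in $s$ when $w/2$ is a non-zero root of $\operatorname{erfi}$.
\end{remark}

\subsection{Hurwitz's formula: Proof of Theorem \ref{hurwitz}}
For $\pm\Im a>0$, let $L_\pm(a)=\sum_{n\ge1}n^{s-1}e^{\pm2\pi ina}$. This is the polylogarithm $\mathrm{Li}_{1-s}(e^{\pm2\pi ia})$, so it continues to the strip $0<\Re a<1$ and is entire in $s$ there. The classical formula of Hurwitz \cite[(2.17.3)]{titch} states that
\[
\zeta(s,a+1)+a^{-s}=\frac{\G(1-s)}{(2\pi)^{1-s}}\sum_\pm e^{\pm\frac{\pi i(s-1)}2}L_\pm(a)
\]
for $\Re s<0$ and $0<a<1$. By continuation, it holds in the whole strip for $s\neq1,2,\dots$.

Apply $\D$. By \eqref{key2} and \eqref{special}, the left side becomes $\zeta_w(s,a+1)+A_w(s-1)a^{-s}$. The Taylor series of the exponential shows that $\D e^{xa}=\mathcal E_{s,w}(xa)$. Hence $\D L_\pm(a)=\sum_nn^{s-1}\mathcal E_{s,w}(\pm2\pi ina)$ for $\pm\Im a>0$, and the convergence is absolute by \eqref{defD}. Since $\D L_\pm$ is continuous in the strip, the theorem follows. \qed

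\subsection{The shift $a\to a+1$}
Problem 6 of \cite{dk} asks for an analogue of $\zeta(s,a)-\zeta(s,a+1)=a^{-s}$. The next result excludes any analogue whose right side has only finitely many singularities.

\begin{corollary}
Let $w\ne0$, $s\notin\{1,0,-1,\dots\}$, and let $n\ge1$ be an integer. Near $a=-n$, in the upper half-plane, $\zeta_w(s,a)-\zeta_w(s,a+1)$ is the sum of a function holomorphic at $-n$ and of $(a+n)^{-s}$ times a transcendental entire function of $1/(a+n)$.
\end{corollary}

\begin{proof}
The function $\mathcal H(x)=\sum_k\mu_k(s)_kx^k$ is entire by \eqref{opfacts}. It is not a polynomial, because $M$ is not. We have $\D(a+n)^{-s}=(a+n)^{-s}\mathcal H(\frac a{a+n})$, and $\zeta(s,a+1)-(a+n)^{-s}$ continues across $-n$. So the singular part of the difference is
\[
(a+n)^{-s}\big\{\mathcal H(1-(n+1)v)-\mathcal H(1-nv)\big\},\qquad v=1/(a+n).
\]
The coefficient of $v^k$ in the braces is $(-1)^k((n+1)^k-n^k)\mathcal H^{(k)}(1)/k!$, which is non-zero for infinitely many $k$.
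\end{proof}

\section{The generalized modular relation and the Riemann $\Xi$-function}

\subsection{Continuation of $F$}
Let $\Re z>0$ and $x\in\C'$. Move the line in \eqref{mb} to the right, past the poles $t=z+j$, $0\le j\le N$. By \eqref{res} their residues are $-c_j(z,w)x^{-z-j}$, and so
\begin{equation}\label{remainder}
\varphi_{w,N}(z,x)=\frac1{2\pi i}\int_{(\Re z+N+\frac12)}\frac{\G(t)\G(s-t)}{\G(s)}\zeta(s-t)M(t)x^{-t}\,dt .
\end{equation}
The substitution $t=z+N+\frac12+i\tau$ shows that the right side is holomorphic for $\Re z>-N-\frac12$. Hence \eqref{remainder} holds in this half-plane, and there $\varphi_{w,N}(z,x)\ll|x|^{-\Re z-N-1/2}$. This bound is locally uniform in $(z,w)$ and uniform for $|\arg x|\le\pi-\delta$.

Now $\varphi_{w,N}=\varphi_{w,N+1}+c_{N+1}x^{-z-N-1}$. It follows that the series in \eqref{defF} converges absolutely and locally uniformly for $\Re z>-N$. It also follows that $F$ is unchanged when $N$ is replaced by $N+1$.

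For $j\ge2$, the function $\rho_j$ is entire in $z$, because the factor $(z+1)\cdots(z+j-1)$ cancels the pole of $\zeta(z+j)$. At $z=0$, both $\rho_1(z,w,\a)$ and $\rho_0(z,iw,\b)$ have residue $-\frac12M_{1,w}(1)\a^{-1/2}$, so their difference is regular. The only remaining pole is that of
\[
-\rho_0(z,iw,\b)=-\frac{A_w(-z)\zeta(z)}{z}\,\a^{(z-1)/2}
\]
at $z=1$. This proves all of Theorem \ref{main} except \eqref{modrel}.

\subsection{Proofs of Theorems \ref{main} and \ref{xi}}
Put
\[
\Lambda(t):=\frac{\G(t)\zeta(t)\G(s-t)\zeta(s-t)}{\G(s)}M(t)\,\a^{\frac s2-t}.
\]
On vertical lines, $\Lambda(t)\ll\exp\big(-(\pi-|\arg\a|)|\Im t|+O(|\Im t|^{1/2})\big)$.

For $t=(s+i\tau)/2$ we have $\Xi(\frac{\tau-iz}2)=\xi(t)$, $\Xi(\frac{\tau+iz}2)=\xi(s-t)$ and $s^2+\tau^2=4t(s-t)$. The gamma factors in \eqref{defI} are $\G(\frac{t-1}2)$ and $\G(\frac{s-t-1}2)$. By the duplication formula,
\[
\G\left(\frac{t-1}2\right)\xi(t)=2^{1-t}\pi^{\frac{1-t}2}\,t\,\G(t)\zeta(t).
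\]
Substituting this and the same formula with $s-t$ in place of $t$, we find that
\begin{equation}\label{Iline}
I(z,w,\a)=\frac1{2\pi i}\int_{(\Re s/2)}\Lambda(t)\,dt .
\end{equation}
In particular, \eqref{defI} converges absolutely.

Let $z\notin\Z$, let $\nu=(1-\Re z)/2$, and choose $N>\nu$ with $c:=\Re z+N+\frac12>\frac32$. Summing \eqref{remainder} over $x=m\a$ gives
\[
\a^{s/2}\sum_{m=1}^\infty\varphi_{w,N}(z,m\a)=\frac1{2\pi i}\int_{(c)}\Lambda(t)\,dt .
\]
The poles of $\Lambda$ are simple. By \eqref{res} and \eqref{special}, the residue at $t=z+j$ is $-\rho_j(z,w,\a)$, and the residue at $t=1-j$ is $\rho_j(z,iw,\b)$. When the line is moved to $\Re t=\Re s/2$, it passes the points $z+j$ with $\nu<j\le N$, $j\geq0$, and the points $1-j$ with $0\le j<\nu$. No pole lies on the new line, since $B_3=B_5=\dots=0$. Inserting the result in \eqref{defF}, we get
\[
F(z,w,\a)=I(z,w,\a)-S_0+\sum_{0\le j<\nu}S_j .
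\]
This is Theorem \ref{xi} for $z\notin\Z$. The remaining values of $z$ follow by continuity.

Each $S_j$ is invariant under $(w,\a)\mapsto(iw,\b)$. So is $I$, as we see by replacing $t$ by $s-t$ in \eqref{Iline} and using \eqref{special}. This proves \eqref{modrel} for the $z$ in Theorem \ref{xi}. It then holds as an identity of meromorphic functions of $z$, and hence also for the constant terms at $z=1$. \qed

\subsection{The relation with an Eisenstein series}
Let $\Re z>1$ and $D(\a):=\sum_{m\ge1}\zeta(s,m\a+1)$. In this range the terms of \eqref{defF} may be summed separately. By \eqref{key2} and Lemma \ref{op}, we get
\begin{equation}\label{FD}
F(z,w,\a)=\a^{s/2}\,\D D(\a)-S_0 .
\end{equation}
For $\Im\a>0$, summing \eqref{lip} over $a=m\a$ gives
\[
D(\a)+e^{-\pi is}D(-\a)+\zeta(s)\a^{-s}=\frac{(-2\pi i)^s}{\G(s)}g(\a),
\]
with $g$ as in \eqref{defg}. Apply $\D$, multiply by $\a^{s/2}$, and use $-\a=e^{-\pi i}\a$. We obtain
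\begin{align}\label{lambert}
F(z,w,\a)+e^{-\frac{\pi is}2}F(z,w,-\a)={}&\frac{(-2\pi i)^s}{\G(s)}\,\a^{s/2}\,\D g(\a)\nonumber\\
&+2\rho_1(z,w,\a)-(1+e^{-\pi iz})\rho_0(z,iw,\b).
\end{align}
By continuation this holds for all $z\ne1$. With our convention at $z=1$, it holds there up to an additive constant. In every case the second line is a linear combination of powers of $\a$, possibly multiplied by $\log\a$.

\section{The natural boundary}

\subsection{A lemma on multipliers}
Under the hypothesis of the following lemma, the Cauchy--Schwarz inequality gives $f(x+iy)\ll y^{-c-1/2}$. The point is to save a power of $y$.

\begin{lemma}\label{mult}
Let $c>0$, and let $b$ be continuous on $[0,\infty)$ with $\int_0^X|b|^2\ll X^{2c}$ for $X\ge1$. Let $\M\not\equiv0$ be entire, with $|\M(\tau)|\le Ce^{C\sqrt{|\tau|}}$. For $\Im u>0$, put
\[
f(u)=\int_0^\infty b(\tau)e^{i\tau u}\,d\tau,\qquad f^*(u)=\int_0^\infty b(\tau)\M(\tau)e^{i\tau u}\,d\tau .
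\]
Let $x_0$ be real, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The function $f^*$ continues analytically to a neighborhood of $x_0$.
\item[(b)] For some $\kappa>0$ we have $f^*(x+iy)\ll e^{\kappa/y}$ as $x+iy\to x_0$, and
\[
\liminf_{\tau\to+\infty}\tau^{-1/2}\log|\M(\tau)|>2\sqrt\kappa.
\]
\end{enumerate}
Then $f(x+iy)\ll y^{-c-0.46}$ as $y\to0^+$, uniformly for $x$ near $x_0$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that the continuation in (a), or the bound in (b), is available on the square $|\Re u-x_0|\le2\delta$, $|\Im u|\le2\delta$ (in case (b), on its upper half). Let $u=x+iy$ with $|x-x_0|\le\delta$ and $y$ small. Put
\[
X=1/y,\qquad Y=X^{1.01},\qquad H=X^{1/3},\qquad G(\eta)=\frac{e^{-\eta^2/H^2}}{H\sqrt\pi}.
\]
Since $\int G=1$, we have
\[
f(u)=\int_{-\infty}^\infty W(T)\,dT,\qquad W(T):=\int_0^\infty b(\tau)e^{i\tau u}G(\tau-T)\,d\tau .
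\]
The function $b(\tau)e^{-y\tau}$ has $L^2$-norm $O(X^c)$ and $L^1$-norm $O(X^{c+1/2})$. Hence $\|W\|_2\ll X^c$ by Young's inequality. The ranges $T<-X^{0.9}$ and $T>Y$ contribute $O(1)$ to $f(u)$. Indeed, there either $|\tau-T|\ge X^{0.9}$, so that $G$ is negligible, or $\tau>Y/2$, so that $e^{-y\tau/2}\le e^{-X^{0.01}/4}$.

\smallskip
\textbf{Step 1: Exceptional frequencies.}
Let $\lambda$ run over the zeros of $\M$, with multiplicity, and put $\Sigma(T)=\sum_\lambda|T-\lambda|^{-1}$. Call $T$ \emph{good} if
\[
X^{0.9}\le T\le Y\qquad\text{and}\qquad\Sigma(T)\le X^{-0.4}.
\]
By Jensen's formula there are $O(R^{1/2})$ zeros with $|\lambda|\le R$, for $R\geq1$. So the zeros with $|\lambda|>2Y$ contribute $O(Y^{-1/2})=o(X^{-0.4})$ to $\Sigma(T)$ on $[0,Y]$. Remove from $[0,Y]$ the intervals $|T-\Re\lambda|\le1$ for the other zeros. They have total length $O(Y^{1/2})$, and on the remaining set the contribution of these zeros to $\Sigma$ has integral $O(Y^{1/2}\log Y)$.

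By Markov's inequality, the points of $[-X^{0.9},Y]$ that are not good form a set of measure
\[
\ll X^{0.9}+X^{0.4}Y^{1/2}\log Y\ll X^{0.92}.
\]
By the Cauchy--Schwarz inequality, they contribute $O(X^{c+0.46})$ to $f(u)$. It therefore suffices to prove that $W(T)\ll X^{-2}$ for every good $T$.

\smallskip
\textbf{Step 2: Division by $\M$.}
Fix a good $T$ and write $\Sigma=\Sigma(T)$. As $\M$ has order less than $1$, Hadamard's theorem gives
\begin{equation}\label{hadamard}
\frac{\M(T+\eta)}{\M(T)}=\prod_\lambda\left(1+\frac\eta{T-\lambda}\right).
\end{equation}
The modulus of this product is at most $e^{\Sigma|\eta|}$. Taking $T+\eta$ to be a fixed point at which $\M$ does not vanish, we get
\begin{equation}\label{lower}
1/|\M(T)|\ll\exp(X^{0.61}).
\end{equation}

The coefficient of $\eta^j$ in \eqref{hadamard} has modulus at most $\Sigma^j/j!$, and the corresponding coefficient of its reciprocal has modulus at most $\Sigma^j$. Fix an integer $n\ge15(c+2)$, and let $Q(\eta)$ be the part of degree less than $n$ of the Taylor series of the reciprocal. The product of $Q$ and \eqref{hadamard} is $1+O(\eta^n)$. For $j\ge n$, its $j$th coefficient has modulus at most $n\Sigma^j/(j-n)!$. Thus, for all $\eta$,
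\[
\left|1-Q(\eta)\frac{\M(T+\eta)}{\M(T)}\right|\le n(\Sigma|\eta|)^ne^{\Sigma|\eta|}.
\]
Since $\Sigma H\le X^{-1/15}$, the right side multiplied by $G(\eta)$ has $L^2$-norm $O(X^{-n/15})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{WJ}
W(T)=\frac{J}{\M(T)}+O(X^{-2}),\qquad J:=\int_0^\infty b(\tau)\M(\tau)e^{i\tau u}(QG)(\tau-T)\,d\tau .
\end{equation}

\smallskip
\textbf{Step 3: Estimation of $J$.}
Define a polynomial $p$ by $2\pi\,p(v)e^{-H^2v^2/4}=Q(i\,d/dv)e^{-H^2v^2/4}$. It has degree less than $n$, and its coefficients are $O(H^{2n})$. We have $(QG)(\eta)=\int p(v)e^{-H^2v^2/4}e^{i\eta v}\,dv$ along any horizontal line. By Fubini's theorem, for any $h>0$,
\begin{equation}\label{Jint}
J=\int_{\Im v=h}f^*(u+v)\,e^{-iTv}\,p(v)\,e^{-H^2v^2/4}\,dv .
\end{equation}
Take $h=T^{-1/2}$ in case (a) and $h=(\kappa/T)^{1/2}$ in case (b). Then $Hh\ll1$.

On this line, the definition of $f^*$ gives $f^*(u+v)\ll e^{C'/h}$ for some constant $C'$, while $|e^{-iTv}|=e^{Th}$. Both quantities are $\exp(O(X^{0.505}))$. So the part $|\Re v|\ge\delta$ of \eqref{Jint} is $O(\exp(-\delta^2X^{2/3}/5))$. By \eqref{lower}, its contribution to \eqref{WJ} is negligible.

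In case (a), replace the segment $|\Re v|\le\delta$ by the other three sides of the rectangle with lower side on $\Im v=-\delta/2$. The function $f^*(u+v)$ is bounded there. On the vertical sides,
\[
|e^{-iTv-H^2v^2/4}|\le\exp\left(\sqrt T-3\delta^2H^2/16\right).
\]
On the lower side it is at most $\exp(-T\delta/2+\delta^2H^2/16)$. As $T\ge X^{0.9}$, both bounds are $O(\exp(-c'X^{2/3}))$ for some $c'>0$. By \eqref{lower}, $J/\M(T)\ll X^{-2}$.

In case (b), the segment $|\Re v|\le\delta$ contributes
\[
\ll H^{2n}e^{\kappa/h+Th}=H^{2n}e^{2\sqrt{\kappa T}}
\]
to $J$. By hypothesis $|\M(T)|\ge e^{(2\sqrt\kappa+\varepsilon)\sqrt T}$ for some fixed $\varepsilon>0$, and $\sqrt T\ge X^{0.45}$. So again $J/\M(T)\ll X^{-2}$.
\end{proof}

\subsection{The size of $g$ at rational points}
Let $\vartheta:=\max(1,\Re s)$. The following argument uses the twisted series of Estermann \cite{est}.

\begin{lemma}\label{peak}
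Let $p/q$ be rational and $\theta<\vartheta$. Then $g(p/q+iy)$ is not $O(y^{-\theta})$ as $y\to0^+$.
\end{lemma}

\begin{proof}
We may assume that $\theta>0$, $q\geq1$ and $(p,q)=1$. For $\Re t>\vartheta$, the Mellin transform $\int_0^\infty g(p/q+iy)y^{t-1}\,dy$ equals $(2\pi)^{-t}\G(t)L(t)$, where
\[
L(t)=\sum_{n=1}^\infty\frac{\sigma_z(n)e^{2\pi inp/q}}{n^t}=q^{z-2t}\sum_{j,k=1}^qe^{2\pi ijkp/q}\,\zeta\left(t,\frac jq\right)\zeta\left(t-z,\frac kq\right).
\]
If $s\ne1$, the residues of $L$ at $t=s$ and at $t=1$ are $q^{-s}\zeta(s)$ and $q^{s-2}\zeta(2-s)$. The first is non-zero if $\Re s\ge1$, and the second is non-zero if $\Re s\le1$. If $s=1$, then $L(t)\sim q^{-1}(t-1)^{-2}$ as $t\to1$. Thus $L$ always has a pole on the line $\Re t=\vartheta$. But the bound $O(y^{-\theta})$ would make the Mellin transform holomorphic for $\Re t>\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{boundary}}
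(i) For $0<\Im u<\pi$ and $c'>\vartheta$,
\[
g(e^u)=\frac1{2\pi i}\int_{(c')}K(t)e^{-ut}\,dt,\qquad K(t):=\G(t)\zeta(t)\zeta(t-z)(2\pi)^{-t}e^{\pi it/2}.
\]
The same formula holds for $(\D g)(e^u)$ with $K(t)M(t)$ in place of $K(t)$. Choose $c$ with $\vartheta-0.5<c<\vartheta-0.49$ and $c\ne1,\Re s$, and move the line to $\Re t=c$. The residues are entire functions of $u$. The part $\Im t>0$ of the integral is holomorphic for $\Im u<\pi$, since $K(t)\ll|t|^{O(1)}e^{-\pi\Im t}$ there.

Put $b(\tau)=K(c-i\tau)/2\pi$ and $\M(\tau)=M(c-i\tau)$. In the notation of Lemma \ref{mult}, we have shown that
\begin{equation}\label{reduce}
g(e^u)-e^{-cu}f(u)\qquad\text{and}\qquad(\D g)(e^u)-e^{-cu}f^*(u)
\end{equation}
continue analytically across the real axis. By Stirling's formula,
\[
b(\tau)\ll(1+\tau)^{c-1/2}\,|\zeta(c-i\tau)\zeta(c-z-i\tau)|.
\]
Both $c$ and $c-\Re z$ exceed $\frac12$, so \eqref{fourth} gives $\int_0^X|b|^2\ll X^{2c}$.

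Suppose that (a) or (b) of Lemma \ref{mult} holds at some real $x_0$. Then $g(p/q+iy)\ll y^{-c-0.46}$ for rational $p/q$ near $e^{x_0}$. This contradicts Lemma \ref{peak}, because $c+0.46<\vartheta$. Hence neither (a) nor (b) holds at any point.

The failure of (a) means that $f^*$ cannot be continued across any real point. Next, the upper bound in \eqref{vertical}, together with $\max_\tau(2\sqrt{\kappa\tau}-y\tau)=\kappa/y$, gives
\[
\limsup_{x+iy\to x_0}\,y\log^+|f^*(x+iy)|\le\kappa_0 .
\]
If the inequality were strict, then $\kappa_0>0$, and by \eqref{vertical} condition (b) would hold with some $\kappa<\kappa_0$. So equality holds.

Now let $x<0$, and let $\a=e^u$ tend to $|x|$ from above, so that $-\a$ tends to $x$ from below. In \eqref{lambert}, the term $F(z,w,\a)$ and the second line are holomorphic at $|x|$, and $1/\G(s)\ne0$. Also $\Im\a\sim|x|\Im u$. So \eqref{lambert} and \eqref{reduce} prove both assertions for the approach from below.

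For the approach from above, use \eqref{modrel}. If $\a\to x$ from above, then $\b\to1/x$ from below and $|\Im\b|\sim|\Im\a|/x^2$. Moreover, replacing $w$ by $iw$ turns $(\Re w+\Im w)^2$ into $(\Re w-\Im w)^2$. This proves (i).

(ii) Take $z=-n-1$ and $N=n+2$. Then $\varphi_{w,N}=0$, because of the factor $1/\G(s)$ in \eqref{remainder}. By \eqref{res}, for $0\le j\le n+2$,
\[
\rho_j(-n-1,w,\a)=(-1)^nn!\,\frac{B_jB_{n+2-j}}{j!\,(n+2-j)!}M_{-n,w}(j-n-1)\,\a^{\frac n2+1-j}.
\]
By \eqref{special}, the term $j=n+2$ of \eqref{defF} cancels $\rho_0(z,iw,\b)$, and the formula follows. \qed

\section{Three-term relations}

\subsection{Fixed parameters: Proof of Theorem \ref{nogo}(i)}
For $\gamma_j=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put $Q_j(x)=-(ax+b)(cx+d)$. Its roots are $-b/a$ and $-d/c$, the latter being $\infty$ if $c=0$. These fractions are reduced and $b/a<d/c$, so the roots determine $\gamma_j$. Hence no two of the $Q_j$ are proportional.

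Let $x<0$ and $Q_j(x)\ne0$. Then $\gamma_jx<0$ exactly when $Q_j(x)>0$, and $\Im(\gamma_j\a)\sim\Im\a/(cx+d)^2$ as $\a\to x$. By \eqref{growth},
\begin{equation}\label{rates}
\limsup_{\a\to x,\ \pm\Im\a>0}|\Im\a|\log^+|F(z,w_j,\gamma_j\a)|=\tfrac14(\Re w_j\mp\Im w_j)^2\max(Q_j(x),0).
\end{equation}

Discard the terms with $R_j=0$, and suppose that some remaining $w_k$ is non-zero. Choose the sign so that $\Re w_k\mp\Im w_k\ne0$. Avoiding a countable set, we can choose $x$ with $Q_k(x)>0$ such that, from the chosen side, the sum continues across $x$ and each $R_j$ continues with a non-zero value at $x$. We can also arrange that no $Q_j(x)$ vanishes and that the positive numbers among the rates \eqref{rates} are distinct. The largest rate is then positive and belongs to a single term. Solving the relation for this term bounds its rate by the maximum of $0$ and the other rates, a contradiction. \qed

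\subsection{Variable parameters: Proof of Theorem \ref{nogo}(ii)}
We first find the two leading terms of $\mu_k$ as a series in $w^2$. By \eqref{defM}, $M(t)=\sum_np_n(t)w^{2n}$, where $p_n$ is a polynomial of degree $n$ with leading coefficient
\[
e_n=2^{-n}\sum_{j+k=n}\frac1{(2j+1)!\,(2k+1)!}=\frac{2^{n+1}}{(2n+2)!}.
\]
By \eqref{special}, $p_n(s-t)=(-1)^np_n(t)$. Therefore
\[
p_n(t)=e_n\left(t^n-\tfrac{ns}2t^{n-1}+\cdots\right)=e_n\left((t)_n-\tfrac{n(n-1+s)}2(t)_{n-1}+\cdots\right).
\]
The functional \eqref{defmu} extracts the coefficient of $(t)_k$ from a polynomial. Hence
\begin{equation}\label{dk}
\mu_k(s,w)=e_kw^{2k}\left(1+d_kw^2+\cdots\right),\qquad d_k=-\frac{(k+1)(k+s)}{(2k+3)(2k+4)}.
\end{equation}

Suppose that an identity as in the theorem exists. Choose $x<-1$ across which all its coefficients continue from above, and let $\mathcal O$ be the ring of holomorphic germs at $x$. The functions $g,g',g'',\dots$ are linearly independent over $\mathcal O$ modulo $\mathcal O$. Otherwise $g$ would satisfy a linear differential equation that is non-singular at real points close to $x$, and so would continue across them. This is impossible by \eqref{lambert} and Theorem \ref{boundary} with $w=0$.

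We work in the upper half-plane near $x$, modulo $\mathcal O[[w^2]]$. By \eqref{lambert} and \eqref{opfacts},
\[
F(z,w,\a)\equiv\frac{(-2\pi i)^s}{\G(s)}\,\a^{s/2}\sum_k\mu_k(s,w)(-\a)^kg^{(k)}(\a).
\]
By \eqref{dk}, each power of $w$ involves only finitely many $k$. The same formula applies to $F(z,w_1,\a+1)$, and $g$ has period $1$. The terms containing $R_2$ and $R_3$ are $\equiv0$, since $x/(x+1)>0$. Comparing coefficients of $g^{(k)}$, we obtain
\[
\mu_k(s,w)\,\a^k=R\,\mu_k(s,w_1)\,(\a+1)^k\qquad(k\ge0),
\]
where $R=R_1(\a+1)^{s/2}\a^{-s/2}$.

The case $k=0$ gives $R=1+r_1w^2+\cdots$. The case $k=1$ then gives
\[
q:=\frac{w_1^2(\a+1)}{w^2\a}=1+q_1w^2+\cdots.
\]
For general $k$, we find from \eqref{dk} that $1+d_kw^2+\cdots=Rq^k(1+d_kw_1^2+\cdots)$. The coefficients of $w^2$ yield
\[
\frac{d_k}{\a+1}=r_1+kq_1\qquad(k\ge0).
\]
So $d_k$ is a polynomial in $k$. But the factor $k+s$ can cancel at most one of the two poles of the rational function in \eqref{dk}. This contradiction proves the theorem. \qed

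\subsection{A Jacobi-like function: Proof of Theorem \ref{jacobi}}
For $\Re s>2$ we have $\psi_s=D+\frac12\zeta(s)(1+\a^{-s})$. So \eqref{FD} becomes
\begin{equation}\label{Fpsi}
F(z,w,\a)=\a^{s/2}\,\D\psi_s(\a)-S_0+S_1 .
\end{equation}
The function $S_1-S_0$ is regular for $z\neq1$; at $z=0$ this is the cancellation noted after \eqref{remainder}. Hence the case $w=0$ of \eqref{Fpsi} continues $\psi_s$ to all $s\ne2$. By Lemma \ref{op}, \eqref{Fpsi} then holds for all such $s$ and all $w$.

Expanding the exponential in \eqref{defPsi} gives
\begin{equation}\label{CK}
\Psi_s(\a,X)=\sum_{k=0}^\infty\frac{(-X)^k}{k!\,(s)_k}\psi_s^{(k)}(\a).
\end{equation}
By Cauchy's inequalities, this series converges locally uniformly for $X\in\C$, $\a\in\C'$ and $s\notin\{2,0,-1,\dots\}$. This is the required continuation.

It suffices to prove \eqref{jaclaw} for $\Re s>2$ and $\a>0$. Split \eqref{defPsi} into the parts $n\ge m$ and $m\ge n$, sharing the diagonal equally. The first part is $\Psi_s(\a+1,X)$. In the second, put $m'=m-n$ and $\a'=\a/(\a+1)$. Then
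\[
m\a+n=(\a+1)(m'\a'+n),\qquad\frac m{m\a+n}=\frac1{\a+1}+\frac{m'}{(\a+1)^2(m'\a'+n)},
\]
which proves the first equality. The second follows on interchanging $m$ and $n$, since
\[
\frac1\a-\frac m{\a(m+n\a)}=\frac n{m+n\a}.
\]

Finally, \eqref{opfacts} gives $|k!\,(s)_k\mu_k|\le C_2^{k+1}$ for some $C_2$, so $\mathcal B(X)$ converges for $|X|>C_2$. By \eqref{CK} and \eqref{opfacts},
\[
\frac1{2\pi i}\oint_{|X|=r}\mathcal B(X)\Psi_s(\a,\a X)\,dX=\sum_k\mu_k(-\a)^k\psi_s^{(k)}(\a)=\D\psi_s(\a).
\]
Now \eqref{average} follows from \eqref{Fpsi}. \qed

\section{Concluding remarks}

The parameter $w$ enters the theory only through the operator $\D_{s,w}$. This operator commutes with dilations, and inversion exchanges it with $\D_{s,iw}$. That is why the two-term relation survives in its whole range. It does not commute with translations when $w\neq0$, and Theorem \ref{nogo} shows that neither admissible corrections nor a rescaling of $w$ restores the three-term relation.

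\medskip
\noindent\textbf{Problems for further study.}

\smallskip
1. Theorem \ref{nogo}(i) treats only matrices of determinant $1$. Classify all linear relations among the functions $F(z,w,\gamma\a)$ when $\gamma$ runs over the non-singular integral matrices with non-negative entries.

\smallskip
2. The proof of Lemma \ref{mult} uses the slow growth of $\M$ in an essential way. Does every non-zero entire multiplier of exponential type zero preserve the natural boundary of $g$?

\smallskip
3. Find the analogue of Theorem \ref{boundary} when $\psi_s$ is replaced by the period function of a Maass cusp form.

\end{document}
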